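\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Mh}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{finrem}[lemma]{Final Remark}

\begin{document}
\title[Optimal Regularity in the Tame Setting]{On the $L^\infty$-Endpoint of Optimal Regularity in the Tame Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lipschitz metric with bounded curvature is known to be of class $W^{2,p}$ in suitable coordinates for every finite $p$. We prove the case $p=\infty$ when the curvature is tame, for example piecewise H\"older with respect to a subanalytic partition with arbitrary singularities. This holds in every dimension and signature, and there is an analogue for connections on vector bundles. The proof rests on a Poincar\'e lemma which gives Lipschitz primitives of closed tame forms. We also show that a density which is definable in an o-minimal structure and lies between two positive constants is the Jacobian of a bi-Lipschitz homeomorphism.
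\end{abstract}
\maketitle

\section*{Introduction}

Our subject is the gain of one full derivative, measured in the supremum norm, for some basic equations of differential geometry.

The curvature of a metric involves two derivatives. One therefore hopes that a Lipschitz metric with bounded curvature is $C^{1,1}$ in suitable coordinates. For Riemannian metrics harmonic coordinates give $W^{2,p}$ for all $p<\infty$, by the method of DeTurck and Kazdan \cite{DK}. The Coulomb gauge of Uhlenbeck \cite{Uh} plays the same role for connections. Reintjes and Temple \cite{RT3,RT4} have reached every finite $p$ for arbitrary connections, and hence for metrics of arbitrary signature.

These results do not include $p=\infty$. The question is prominent in general relativity, where the curvature of a shock wave solution jumps along hypersurfaces. Israel \cite{Is} obtained $C^{1,1}$-coordinates near a single smooth shock surface. Reintjes and Temple \cite{RT1,Re} obtained them at the interaction of two spherically symmetric shocks from different characteristic families. Whether the metric can be smoothed to $C^{1,1}$ at more general interactions is left open in \cite{RT2}; see also \cite[Section 2.4]{RT3}. The difficulty is visible in very simple cases. If the curvature jumps along two crossing lines, then the elliptic choice of coordinates produces a logarithm (Example \ref{ex:log}).

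We solve the problem in the setting of tame geometry. Roughly speaking, we call a function \emph{tame} if it is a H\"older function of finitely many bounded subanalytic functions, up to a change of coordinates. A function which is piecewise H\"older with respect to a finite subanalytic partition is tame. Any number of interfaces may meet, they may be tangent to each other, and they may have conical points, cusps or worse singularities. Centered fans are allowed as well.

Our main result, Theorem \ref{thm:main}, says that a bounded torsion-free connection with tame curvature is Lipschitz in suitable coordinates. In particular a Lipschitz metric with tame curvature is $C^{1,1}$ in suitable coordinates. There is no assumption on dimension, signature or symmetry, and the connection itself need not be tame. This answers the question of Reintjes and Temple for all interactions with tame curvature. For subanalytic metrics we get a necessary and sufficient criterion (Corollary \ref{cor:junction}). Theorem \ref{thm:gauge} is the version for vector bundles. We make no claim about arbitrary bounded curvature.

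The linear statement behind these results is Theorem \ref{thm:poincare}: a closed tame form has locally a Lipschitz primitive. For bounded forms in general this is false, already for the equation $\dv u=f$ (see McMullen \cite{Mc} and Bourgain and Brezis \cite{BB}). Bounded primitives on subanalytic sets have been studied by Valette \cite{Va3}; the issue here is the additional derivative.

The proof has two ingredients, a \emph{finiteness property of scales} and a \emph{homotopy operator}. Look at a tame function around a given point under all magnifications. Outside a bounded number of critical scales it is almost invariant under translations along a stratum which almost passes through the point. We deduce this from the existence of Lipschitz stratifications. Related pictures appear in the work of Halupczok \cite{Ha} and of Cheeger and Naber \cite{CN}. We then integrate along a homotopy which at each scale collapses space onto the stratum that is visible at this scale. The collapse kills the normal derivatives and the invariance kills the tangential ones. Only the critical scales contribute, and the logarithm disappears.

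The prescribed Jacobian equation $\det D\varphi=f$ has a similar history. It is solvable with the expected regularity for H\"older densities, by Dacorogna and Moser \cite{DM}. For densities between two positive constants there are H\"older solutions, by Rivi\`ere and Ye \cite{RY}. But Burago and Kleiner \cite{BK} and McMullen \cite{Mc} have shown that there need not be a bi-Lipschitz solution. Positive results for discontinuous data include the piecewise linear case of Henriques and Pak \cite{HP} and the Lusin type theorem for singular measures of De Masi and Marchese \cite{DMM}. In Theorem \ref{thm:jacobian} we show that no counterexample is definable in an o-minimal structure.

In Section 1 we fix notation and define tame maps. Section 2 contains the geometric input. In Section 3 we construct the homotopy operator and prove the Poincar\'e lemma. The results on connections and metrics follow in Section 4. The last section treats the Jacobian equation and depends only on Section 1.

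\section{Setting}

\subsection{Notations and Preliminaries}
\begin{itemize}
\item We fix $n\geq 2$. The open ball in $\R^n$ with center $y$ and radius $r$ is $B(y,r)$, and $B_r:=B(0,r)$.
\item The orthogonal projection onto a linear subspace $V$ is $\pr_V$. The distance to the empty set is $\infty$.
\item The essential supremum norm is $\|\cdot\|$. Derivatives of non-smooth functions and forms are taken in the sense of distributions.
\item A function on Euclidean space is called \emph{H\"older} if it is bounded and satisfies a uniform H\"older condition with some exponent in $(0,1]$. A map is $C^{1,+}$ if it is $C^1$ with locally H\"older derivative.
\item The letters $C$ and $\theta$ denote positive constants which may change from line to line.
\end{itemize}

We fix an o-minimal expansion $\Mh$ of the real field, see \cite{vdD}. Definable means definable in $\Mh$ with parameters. \emph{In Sections 2, 3 and 4 we assume that $\Mh$ is polynomially bounded.} The main examples are the semialgebraic and the globally subanalytic sets.

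\begin{rem}\label{rem:glue}
Let $\Omega\subset\R^n$ be open. Let $u$ vanish outside $\Omega$ and be locally Lipschitz on $\Omega$, with $|\nabla u|\leq C$ and $|u|\leq C\dist(\cdot,\R^n\setminus\Omega)$. Then $u$ is Lipschitz on $\R^n$. Indeed, one uses the first bound on segments contained in $\Omega$ and the second one on all other segments.
\end{rem}

The next lemma uses a monotonicity argument familiar from the Yomdin--Gromov lemma \cite{Gr}.

\begin{lemma}\label{lem:gradient}
Let $G:\R^n\to\R^m$ be bounded and definable. There is a non-empty closed nowhere dense definable set $Y$ such that $G$ is $C^1$ outside $Y$ and
\[ |DG(x)|\leq C/\dist(x,Y)\qquad (x\notin Y).\]
\end{lemma}
\begin{proof}
By cell decomposition we find $Y$ such that $G$ is $C^2$ outside $Y$ and all the functions $\partial_iG_l$ and $\partial_i^2G_l$ have constant sign on each component of $\R^n\setminus Y$. Let $x\notin Y$ and $\delta:=\dist(x,Y)$. On the segment $x+te_i$, $|t|<\delta$, the function $|\partial_iG_l|$ is monotone. Hence it is at least $|\partial_iG_l(x)|$ on one half of the segment. Integration over this half gives $\delta|\partial_iG_l(x)|\leq2\|G\|$.
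\end{proof}

\subsection{Tame maps}

\begin{defn}
Let $U\subset\R^n$ be open. A map $f:U\to\R^N$ is \emph{tame} if every point of $U$ has a neighbourhood on which
\[ f=\Phi\circ G\circ\Psi\]
almost everywhere. Here $\Psi$ is a $C^{1,+}$-diffeomorphism onto an open subset of $\R^n$, the map $G:\R^n\to\R^m$ is bounded and definable, and $\Phi:\R^m\to\R^N$ is H\"older. A form or a tensor is \emph{tame} if the tuple of its coefficients is tame.
\end{defn}

\begin{rem}\label{rem:tame}
Tame maps are locally bounded. We may include the coordinate functions, restricted to a ball, among the components of $G$. Hence a polynomial expression in the components of a tame map and in locally H\"older functions is tame. It follows that tameness of a tensor is preserved under $C^{1,+}$-changes of coordinates.
\end{rem}

\begin{ex}
\begin{itemize}
\item[(1)] Locally bounded definable functions are tame. An example is the fan $\max(-1,\min(1,x_1/x_2))$ on $\{x_2>0\}$, extended by zero.
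\item[(2)] Assume that $f$ is H\"older on each set of a finite definable partition. Then $f$ is tame, since each restriction has a H\"older extension to $\R^n$.
\item[(3)] The same holds for a partition which is locally $C^{1,+}$-diffeomorphic to a definable one. This covers smooth hypersurfaces with normal crossings. It also covers any finite number of smooth plane half-curves issuing from a point in distinct directions. Indeed, the curve $x_2=\gamma(x_1)$, $x_1\geq0$, with $\gamma(0)=\gamma'(0)=0$ is straightened near $0$ by the $C^{1,1}$-map which is $x-\chi(x_2/x_1)\gamma(x_1)e_2$ for $x_1>0$ and the identity otherwise. Here $\chi$ is a smooth function with small support and equal to $1$ near $0$.
\end{itemize}
\end{ex}

\subsection{Connections}

The locally bounded forms with locally bounded differential are stable under wedge products and under pull-back by bi-Lipschitz maps, and the usual rules for $d$ hold (see \cite{Wh}).

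\begin{defn}
A \emph{bounded connection with bounded curvature} on $U$ is a matrix valued $1$-form $A$ such that $A$ and $dA$ are locally bounded. Its curvature is $F=dA+A\wedge A$. If $F$ is tame we speak of a \emph{bounded connection with tame curvature}.
\end{defn}

A locally Lipschitz map $h:U\to \mathrm{GL}_N(\R)$ transforms $A$ and $F$ into
\begin{equation}\label{eq:gauge}
 (hA-dh)h^{-1}\quad\text{and}\quad hFh^{-1}.
\end{equation}
A torsion-free connection on the tangent bundle is given by functions $\Gamma^k_{ij}=\Gamma^k_{ji}$, and $A^k_j=\sum_i\Gamma^k_{ij}dx_i$. In new coordinates $\Psi=(\Psi^1,\dots,\Psi^n)$ of class $C^{1,1}$ its coefficients $\tilde\Gamma$ are determined by
\begin{equation}\label{eq:christoffel}
 \sum_{b,c}(\tilde\Gamma^a_{bc}\circ\Psi)\,\partial_i\Psi^b\,\partial_j\Psi^c=\sum_k\Gamma^k_{ij}\,\partial_k\Psi^a-\partial_i\partial_j\Psi^a .
\end{equation}
This is \eqref{eq:gauge} for $h=D\Psi$, followed by a pull-back. Hence boundedness and tameness of the curvature are preserved by both kinds of transformation.

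The usual elliptic normalizations do not give the endpoint regularity, even for semialgebraic jumps.

\begin{ex}\label{ex:log}
Let $f=\operatorname{sign}(x_1x_2)$ on $\R^2$ and let $\Delta u=f$ near $0$. In polar coordinates $(r,\phi)$ the function $f-\frac4\pi\sin2\phi$ is orthogonal to $\sin 2\phi$ and $\cos2\phi$. So it equals $b''+4b$ for a periodic $C^{1,1}$-function $b$. Therefore
\[ u=\tfrac2\pi\,x_1x_2\log r+r^2b(\phi)+\text{a harmonic function},\]
which is not $C^{1,1}$. The co-closed primitives of $f\,dx_1\wedge dx_2$ are thus not Lipschitz. The metric $e^{2u}(dx_1^2+dx_2^2)$ has the tame Gauss curvature $-e^{-2u}f$, but it is not $C^{1,1}$ in the harmonic coordinates $x_1,x_2$.
\end{ex}

\section{Geometric Preparations}

\subsection{Stratified flows}

Lipschitz stratifications were introduced by Mostowski \cite{Mos}. They exist for subanalytic sets by Parusi\'nski \cite{Pa2}, and in polynomially bounded structures by Nguyen and Valette \cite[Theorem 2.6]{NV}; see also Halupczok and Yin \cite{HY}. We state the result in terms of vector fields. This form is obtained by applying \cite[Proposition 1.5]{Pa1} to one skeleton after the other.

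\begin{thm}\label{thm:strat}
Let $Z\subset\R^N$ be compact and definable of dimension $n$, and let $Z'\subset Z$ be definable. There are closed definable sets $\emptyset=Z_{-1}\subset Z_0\subset\dots\subset Z_n=Z$ and a constant $C$ with the following properties.
\begin{itemize}
\item[(1)] Each $Z_j\setminus Z_{j-1}$ is empty or a $C^1$-submanifold of dimension $j$. Its components are called strata, and $Z'$ is a union of strata.
\item[(2)] Let $Z_{j-1}\subset W\subset Z_j$. Consider a vector field on $W$ which is tangent to the strata and whose supremum and Lipschitz constant are at most $L$. It extends to a vector field on $Z$ which is tangent to the strata and whose supremum and Lipschitz constant are at most $CL$.
\end{itemize}
\end{thm}

Recall that such a vector field on $Z$ has a complete flow which preserves every stratum. Indeed, an integral curve stays in its stratum for a short time. By uniqueness and induction on the dimension it cannot reach a smaller stratum.

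We need a version for a bounded function which may be discontinuous. We obtain it by writing the function as a quotient of two Lipschitz functions.

\begin{lemma}\label{lem:flow}
Let $G:\R^n\to\R^m$ be bounded, definable and zero outside an open ball $B$. There are closed definable sets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_n=\R^n$ with $\dim X_j\leq j$ and a constant $C$ such that the following holds.

Let $z\in X_j\setminus X_{j-1}$ and $D:=\min(1,\dist(z,X_{j-1}))$. There is a linear subspace $T_z$ of dimension $j$, and for each $v\in T_z$ with $|v|\leq D$ there is a bi-Lipschitz homeomorphism $\psi_v$ of $\R^n$, such that
\begin{itemize}
\item[(1)] $\psi_v(X_i)=X_i$ for all $i$,
\item[(2)] $\Lip(\psi_v-\id)\leq C|v|/D$ and $|\psi_v(z)-z-v|\leq C|v|^2/D$,
\item[(3)] $\|G\circ\psi_v-G\|\leq C|v|/D$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $Y$ as in Lemma \ref{lem:gradient}. Replacing it by $(Y\cap\overline B)\cup\partial B$ we may assume that $\partial B\subset Y\subset\overline B$. Set $\delta:=\dist(\cdot,Y)$ and $u:=\delta G$. The map $u$ is Lipschitz by Remark \ref{rem:glue}. Apply Theorem \ref{thm:strat} to
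\[ Z:=\{(x,\delta(x),u(x))\mid x\in\overline B\},\qquad Z':=Y\times\{0\}.\]
The projection $Z\to\overline B$ is bi-Lipschitz. For $j<n$ let $X_j$ be the image of $Z_j$. Note that $Y\subset X_{n-1}$.

Put $L:=|v|/D\leq1$. We construct a vector field $\xi$ on $\R^n$ with $\xi(z)=v$ and $\Lip\xi\leq CL$, whose flow preserves $Y$ and all $X_i$, and such that the derivative of $G$ along the trajectories outside $Y$ is at most $CL$. Its time-one map $\psi_v$ then satisfies (1) and (3), and (2) follows from Gronwall's inequality.

If $j=n$ we take $T_z=\R^n$ and $\xi(x)=\max(0,1-2|x-z|/D)\,v$. The claim follows from Lemma \ref{lem:gradient}.

Let $j<n$ and let $\tilde z\in Z$ be the point over $z$. Let $T_z$ be the projection of the tangent space of the stratum at $\tilde z$. Since $Z$ is a Lipschitz graph, $\dim T_z=j$, and $v$ lifts to a tangent vector $\tilde v$ with $|\tilde v|\leq C|v|$. Consider the vector field on $Z_{j-1}\cup\{\tilde z\}$ which is $0$ on $Z_{j-1}$ and $\tilde v$ at $\tilde z$. It extends to a $CL$-Lipschitz field $\zeta=(\zeta_x,\zeta_\delta,\zeta_u)$ on $Z$ which is tangent to the strata. We view $\zeta_x$ as a field on $\overline B$ and extend it to a $CL$-Lipschitz field $\xi$ on $\R^n$. On $\overline B$ the flow of $\xi$ is the projection of the flow of $\zeta$. So it preserves $\overline B$, $Y$ and all $X_i$.

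The strata contained in $Z'$ lie in $\R^n\times\{0\}$. Hence $\zeta_\delta$ and $\zeta_u$ vanish on $Z'$, and consequently $|\zeta_\delta|+|\zeta_u|\leq CL\delta$. Along a trajectory in $B\setminus Y$ the derivative of $G=u/\delta$ is $(\zeta_u-G\zeta_\delta)/\delta$, which is bounded by $CL$. Outside $\overline B$ we have $G=0$.
\end{proof}

\subsection{Scale structures}

We isolate the properties that the analysis will use. For a set $X$ and a function $f$ we denote the magnifications at $y$ by
\[ X^{y,r}:=(X-y)/r,\qquad f^{y,r}(x):=f(y+rx).\]

\begin{defn}\label{def:scale}
A \emph{scale structure} on $\R^n$ consists of the following data:
\begin{itemize}
\item closed sets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_n=\R^n$, where $X_{n-1}$ has measure zero;
\item for each $y\notin X_{n-1}$ a finite set $\Sigma(y)\subset(0,\infty)$ of \emph{critical scales}, which contains $1$ and whose cardinality is bounded independently of $y$;
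\item for each $y\notin X_{n-1}$ and $0<r\leq1$ an index $j=j(y,r)\in\{0,\dots,n\}$ and a linear subspace $V=V(y,r)$.
\end{itemize}
We set
\[ \eps=\eps(y,r):=\max_{s\in\Sigma(y)}\min(r/s,s/r)\]
and require that for every $K\geq1$ there are $C,\theta,\eps_0>0$ such that $\eps\leq\eps_0$ implies:
\begin{itemize}
\item[(S1)] $X_{j-1}^{y,r}\cap B_K=\emptyset$.
\item[(S2)] Every point of $X_j^{y,r}\cap B_K$ is within $C\eps^\theta$ of $V$, and every point of $V\cap B_K$ is within $C\eps^\theta$ of $X_j^{y,r}$.
\end{itemize}
A function $f\in L^\infty(\R^n)$ is \emph{adapted} if for every $K\geq1$ there are $C,\theta>0$ such that
\begin{equation}\label{eq:adapted}
 \Big|\int f^{y,r}(x)\big(\phi(x+v)-\phi(x)\big)\,dx\Big|\leq C\eps^\theta
\end{equation}
for all $(y,r)$, all $v\in V$ with $|v|\leq K$ and all $1$-Lipschitz functions $\phi$ supported in $B_K$. A form is adapted if its coefficients are.
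\end{defn}

Note that \eqref{eq:adapted} only has to be checked for small $\eps$. We have $r\leq\eps\leq1$. For every $\theta>0$,
\begin{equation}\label{eq:sum}
 \sup_{y\notin X_{n-1}}\int_0^1\eps(y,r)^\theta\,\frac{dr}r\leq\frac2\theta\,\sup_y\#\Sigma(y)<\infty.
\end{equation}

\begin{lemma}\label{lem:module}
Fix a scale structure.
\begin{itemize}
\item[(1)] The adapted functions form a module over the ring of H\"older functions, and they contain this ring.
\item[(2)] Let $\Psi$ be a bi-Lipschitz $C^1$-diffeomorphism of $\R^n$ with H\"older derivative. There is a second scale structure for which $f\circ\Psi^{-1}$ is adapted whenever $f$ is adapted for the first one.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Constants are adapted. If $b$ is H\"older, then $b^{y,r}=b(y)+O(r^\theta)$ on $B_{2K}$, and $r\leq\eps$.

(2) We use the sets $\Psi(X_i)$. At the point $\Psi(y)$ we use the critical scales $\Sigma(y)$, the index $j(y,r)$ and the subspace $MV(y,r)$, where $M:=D\Psi(y)$. The maps $\tilde\Psi(x):=(\Psi(y+rx)-\Psi(y))/r$ fix $0$ and are uniformly bi-Lipschitz. On each fixed ball they differ from $M$ by $O(r^\theta)$ in the $C^1$-norm. This gives (S1) and (S2). The substitution $x\mapsto\tilde\Psi(x)$ turns the integral \eqref{eq:adapted} for $f\circ\Psi^{-1}$ and the vector $Mv$ into
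\[ |\det M|\int f^{y,r}(x)\big(\phi(M(x+v))-\phi(Mx)\big)\,dx+O(r^\theta).\]
This is $O(\eps^\theta)$.
\end{proof}

\begin{prop}\label{prop:adapted}
Let $f:U\to\R^N$ be tame and $a\in U$. There is a scale structure such that the components of $f$ agree near $a$ with adapted functions.
\end{prop}
\begin{proof}
A germ of a $C^{1,+}$-diffeomorphism extends to a map as in Lemma \ref{lem:module}(2): one cuts off the difference to its affine part on a small ball. So we may assume that $f=\Phi\circ G$, with $G$ as in Lemma \ref{lem:flow}. We use the sets $X_j$ of that lemma and write $\delta_j:=\dist(\cdot,X_j)$.

\smallskip\noindent\emph{The data.}
Let $y\notin X_{n-1}$. For each $j\in\{0,\dots,n\}$ with $\delta_j(y)<\delta_{j-1}(y)$ choose a point $z_j\in X_j$ nearest to $y$. Then $z_j\notin X_{j-1}$. Put $V_j:=T_{z_j}$. Let in addition $j<n$. Since $\dim X_j\leq j=\dim V_j$, the map $\pr_{V_j}:X_j\to V_j$ has finite fibres over a dense set. So we can choose $y_j$ with $|y_j-y|\leq\delta_j(y)$ such that
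\[ P_j:=X_j\cap(y_j+V_j^\perp)\]
is finite. By uniform finiteness, applied to the intersections of $X_j$ with all affine subspaces, $\#P_j$ is bounded independently of $y$. Let $\Sigma(y)$ consist of $1$, the finite ones among the numbers $\delta_0(y),\dots,\delta_{n-1}(y)$, and the numbers $|p-y|$ for $p\in\bigcup_jP_j$. For $0<r\leq 1$ let $j$ be the index with $\delta_j(y)\leq r<\delta_{j-1}(y)$, and let $V:=V_j$.

\smallskip\noindent\emph{Almost translations.}
Fix $K$. From now on $\eps$ is small in terms of $K$. A critical scale is either at most $\eps r$ or at least $r/\eps$. Hence
\[ \delta_j(y)\leq\eps r,\qquad \delta_{j-1}(y)\geq r/\eps,\qquad 1\geq r/\eps.\]
This proves (S1). It also shows that $D\geq r/(2\eps)$ for the number $D$ which Lemma \ref{lem:flow} attaches to $z_j$. For $v\in V$ with $|v|\leq K+2$ we put $\tilde\psi_v(x):=(\psi_{rv}(y+rx)-y)/r$. This map preserves $X_j^{y,r}$ and satisfies
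\begin{gather}
 |\tilde\psi_v(x)-x-v|\leq C\eps|v|(1+|x|),\qquad \Lip(\tilde\psi_v-\id)\leq C\eps,\label{eq:almost}\\
 \|f^{y,r}\circ\tilde\psi_v-f^{y,r}\|\leq C\eps^\theta.\label{eq:almostf}
\end{gather}

\smallskip\noindent\emph{Condition} (S2).
There is nothing to show for $j=n$, so let $j<n$. The point $\tilde z:=(z_j-y)/r$ lies in $X_j^{y,r}$ and has norm at most $\eps$. For $v\in V\cap B_K$ the point $\tilde\psi_v(\tilde z)\in X_j^{y,r}$ is within $C\eps$ of $v$.

Conversely let $x_0\in X_j^{y,r}\cap B_K$. We move it into the finite slice. Let $\tilde y:=(y_j-y)/r$, so that $|\tilde y|\leq\eps$. Define
\[ v_k:=\pr_V(\tilde y-x_k),\qquad x_{k+1}:=\tilde\psi_{v_k}(x_k)=x_k+v_k+w_k.\]
As long as $|x_k|\leq K+1$ we have $|w_k|\leq C\eps|v_k|$ by \eqref{eq:almost}. Moreover
\[ v_{k+1}=-\pr_Vw_k,\qquad \pr_{V^\perp}x_{k+1}=\pr_{V^\perp}x_k+\pr_{V^\perp}w_k.\]
By induction $|v_k|\leq2^{-k}|v_0|$ and $|x_k|\leq K+1$ for all $k$, and $\sum_k|w_k|\leq C\eps$. So the sequence converges to a point $p\in P_j^{y,r}$ with $|p|\leq K+1$ and $|\pr_{V^\perp}(p-x_0)|\leq C\eps$. Now $r|p|$ is a critical scale and $K+1<1/\eps$. Hence $|p|\leq\eps$, and $\dist(x_0,V)\leq C\eps$.

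\smallskip\noindent\emph{Adaptedness.}
Let $\phi$ and $v$ be as in \eqref{eq:adapted}. By \eqref{eq:almost} the function $\phi\circ\tilde\psi_v$ is supported in $B_{3K}$. The change of variables formula together with \eqref{eq:almost} and \eqref{eq:almostf} gives
\[ \int f^{y,r}\phi=\int(f^{y,r}\circ\tilde\psi_v)(\phi\circ\tilde\psi_v)\,|\det D\tilde\psi_v|=\int f^{y,r}(x)\phi(x+v)\,dx+O(\eps^\theta).\qedhere\]
\end{proof}

\section{The homotopy operator}

We fix a scale structure and write $\delta_j:=\dist(\cdot,X_j)$.

\subsection{Collapsing onto the strata}

Let $\rho$ be an even smooth function with compact support in $B_1$ and integral $1$. Let $\chi$ be a smooth function which is $1$ on $[0,4]$ and $0$ on $[5,\infty]$.

\begin{defn}
For $r>0$ we set
\begin{align*}
 \Lambda(x,r)&:=\sum_{j=0}^n\chi\Big(\frac{\delta_j(x)}r\Big)\Big(1-\chi\Big(\frac{\delta_{j-1}(x)}r\Big)\Big)\frac{\delta_j(x)^2}{2r^2},\\
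 \pi_r(y)&:=y+r\int\Lambda(y+rv,r)\,\nabla\rho(v)\,dv.
\end{align*}
Summands with $X_j=\emptyset$ are omitted.
\end{defn}

\begin{lemma}\label{lem:pi}
The map $(y,r)\mapsto\pi_r(y)$ is smooth and has the following properties.
\begin{itemize}
\item[(1)] $|\nabla_y^m\partial_r^l(\pi_r(y)-y)|\leq C_{m,l}\,r^{1-m-l}$ for all $m,l\geq0$.
\item[(2)] $\pi_r(y)=y$ if $\delta_{n-1}(y)>6r$.
\item[(3)] Let $y\notin X_{n-1}$, $r\leq1$ and $p(x,s):=(\pi_{rs}(y+rx)-y)/r$. Then
\[ |p(x,s)-\pr_Vx|\leq C\eps^\theta\qquad(|x|\leq1,\ 1\leq s\leq2),\]
where $V=V(y,r)$ and $\eps=\eps(y,r)$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $\Lambda$ is smooth in $r$, and $(r\partial_r)^l\Lambda$ is bounded for every $l$. So (1) follows by differentiating
\[ \pi_r(y)-y=r^{1-n}\int\Lambda(x,r)\,(\nabla\rho)\Big(\frac{x-y}r\Big)dx.\]
In the situation of (2) we have $\Lambda(\cdot,r)=0$ on $B(y,r)$, because $\delta_n=0$.

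For (3) we may assume that $\eps$ is small. Let $j=j(y,r)$ and $Q:=\pr_{V^\perp}$. We use (S1) and (S2) with $K=20$. For $|w|\leq3$ they give
\[ \delta_{j-1}(y+rw)\geq10r,\qquad \delta_j(y+rw)=r\big(|Qw|+O(\eps^\theta)\big)\leq4r.\]
Hence only the summand with index $j$ contributes to $\Lambda(y+rw,rs)$, and
\[ \Lambda(y+rw,rs)=|Qw|^2/(2s^2)+O(\eps^\theta).\]
We integrate by parts and use that $\rho$ is even. Up to an error $O(\eps^\theta)$ we get
\[ p(x,s)=x+\frac1{2s}\int|Q(x+sv)|^2\,\nabla\rho(v)\,dv=x-\int Q(x+sv)\rho(v)\,dv=\pr_Vx.\qedhere\]
\end{proof}

\subsection{Symbols}

\begin{defn}
Let $k\geq0$ be an integer. A \emph{symbol of order $k$} is a smooth function $b$ on $\R^n\times(0,1]$ with $|\nabla_y^mb|\leq C_mr^{k-m}$ for all $m\geq0$. It is \emph{adapted} if for each $m>k$ there are $C,\theta>0$ with
\[ |\nabla_y^mb(y,r)|\leq Cr^{k-m}\eps(y,r)^\theta\qquad(y\notin X_{n-1}).\]
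\end{defn}

A product of symbols of orders $k$ and $l$ is a symbol of order $k+l$. It is adapted if both factors are. Indeed, if more than $k+l$ derivatives are distributed, then one of the factors receives more derivatives than its order.

\begin{lemma}\label{lem:symbols}
\begin{itemize}
\item[(1)] The entries of $D\pi_r(y)$ and $\partial_r\pi_r(y)$ are adapted symbols of order $0$. The function $r$ and the entries of $y-\pi_r(y)$ are adapted symbols of order $1$.
\item[(2)] Let $\kappa\in C_c^\infty(B_1)$ and $f\in L^\infty(\R^n)$. Then
\[ f_\kappa(y,r):=\int f(\pi_r(y)+rv)\,\kappa(v)\,dv\]
is a symbol of order $0$, with constants proportional to $\|f\|$. It is adapted if $f$ is.
\end{itemize}
\end{lemma}
\begin{proof}
We use the interpolation inequality $\|u\|_{C^m}\leq C\|u\|_{C^0}^{1/2}\|u\|_{C^{2m}}^{1/2}$ on a fixed compact convex domain.

(1) The symbol bounds are those of Lemma \ref{lem:pi}(1). They also show that all derivatives of $p(x,s)-\pr_Vx$ are bounded on $\overline B_1\times[1,2]$, uniformly in $(y,r)$. By Lemma \ref{lem:pi}(3) and interpolation each of these derivatives is $O(\eps^\theta)$. In particular $\nabla_x^{m+1}p$ and $\nabla_x^m\partial_sp$ are $O(\eps^\theta)$ for $m\geq1$. Evaluation at $(0,1)$ gives the claim.

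(2) We have
\[ f_\kappa(y+rx,r)=\int f^{y,r}(w)\,\kappa(w-p(x,1))\,dw.\]
Each $x$-derivative of this function is bounded on $\overline B_1$ by a multiple of $\|f\|$. This is the first statement. Let $f$ be adapted. Up to errors $O(\eps^\theta)$ we may replace $p(x,1)$ first by $\pr_Vx$, using Lemma \ref{lem:pi}(3), and then by $0$, using \eqref{eq:adapted}. So the function is constant up to $O(\eps^\theta)$. By interpolation its derivatives of positive order are $O(\eps^\theta)$.
\end{proof}

\begin{lemma}\label{lem:integrate}
Let $b$ be a symbol of order $k$, let $0<\tau\leq1$ and $I(y):=\int_0^\tau b(y,r)\,dr$. Then $I$ is $C^k$, we have $\|\nabla^mI\|\leq C_m\tau^{k+1-m}$ for $m\leq k$, and $\nabla^kI$ is H\"older. If $b$ is adapted, then $\nabla^kI$ is Lipschitz.
\end{lemma}
\begin{proof}
Up to order $k$ we may differentiate under the integral sign. The H\"older property follows by integrating
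\[ |\nabla^kb(y,r)-\nabla^kb(y',r)|\leq C\min(1,|y-y'|/r)\leq C(|y-y'|/r)^{1/2}.\]
Let $b$ be adapted. The functions $I_\eta:=\int_\eta^\tau b\,dr$ are smooth and converge to $I$ in $C^k$ as $\eta\to0$. For almost every $y$ we have
\[ |\nabla^{k+1}I_\eta(y)|\leq C\int_0^1\eps(y,r)^\theta\,\frac{dr}r.\]
By \eqref{eq:sum} the functions $\nabla^kI_\eta$ are uniformly Lipschitz. Hence so is their limit.
\end{proof}

\subsection{The Poincar\'e Lemma}

We integrate along the homotopies $H_v(y,r):=\pi_r(y)+rv$ and average over $v$. Averaging a homotopy operator is a classical device, see for example Iwaniec and Lutoborski \cite{IL}. For a locally bounded form $\omega$ on $\R^n$ write
\begin{equation}\label{eq:decomp}
 \int H_v^*\omega\;\rho(v)\,dv=R_r\omega+dr\wedge k_r\omega,
\end{equation}
where $R_r\omega$ and $k_r\omega$ do not involve $dr$. More precisely, we first average the pull-backs of $\omega$ under the linear maps $(x,r)\mapsto x+rv$. This gives a smooth form on $\R^n\times(0,\infty)$, which we pull back under $(y,r)\mapsto(\pi_r(y),r)$. Both steps commute with $d$.

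\begin{defn}
Let $0<\tau\leq1$. We set
\[ T\omega:=-\int_0^\tau k_r\omega\,dr,\qquad R\omega:=R_\tau\omega.\]
We denote the commutators with the coordinate functions by
\[ T^j\omega:=x_jT\omega-T(x_j\omega),\qquad R^j\omega:=x_jR\omega-R(x_j\omega).\]
\end{defn}

The values of these forms at $y$ depend only on the restriction of $\omega$ to $B(y,C\tau)$.

\begin{prop}\label{prop:T}
\begin{itemize}
\item[(1)] If $\omega$ and $d\omega$ are locally bounded, then
\[ \omega=dT\omega+Td\omega+R\omega.\]
\item[(2)] Let $\omega$ be bounded. With constants independent of $\tau$ and $\omega$ we have
\begin{gather*}
 \|T\omega\|\leq C\tau\|\omega\|,\qquad \|T^j\omega\|+\tau\|\nabla T^j\omega\|\leq C\tau^2\|\omega\|,\\
 \|\nabla^mR\omega\|\leq C_m\tau^{-m}\|\omega\|,\qquad\|\nabla^mR^j\omega\|\leq C_m\tau^{1-m}\|\omega\|.
\end{gather*}
Moreover $T\omega$ and $\nabla T^j\omega$ are H\"older.
\item[(3)] If $\omega$ is adapted, then $T\omega$ and $\nabla T^j\omega$ are Lipschitz.
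\end{itemize}
\end{prop}
\begin{proof}
Every coefficient of $R_r\omega$ and of $k_r\omega$ is a finite sum of terms
\[ P(D\pi_r,\partial_r\pi_r)\,f_\kappa ,\]
where $P$ is a polynomial, $f$ is a coefficient of $\omega$, and $\kappa$ is $\rho$ or $v_i\rho$. Forming the commutator with $x_j$ inserts the factor $(y-\pi_r(y))_j-rv_j$ into the integral defining $f_\kappa$. This replaces $f_\kappa$ by
\[ (y-\pi_r(y))_j\,f_\kappa-r\,f_{v_j\kappa}.\]
For bounded $\omega$ we obtain, by Lemma \ref{lem:symbols}, symbols of order $0$ in the first case and of order $1$ in the second. They are adapted if $\omega$ is. So (2) and (3) follow from Lemma \ref{lem:integrate}.

Applying $d$ to \eqref{eq:decomp} and comparing the terms containing $dr$ we get $\partial_rR_r\omega=dk_r\omega+k_rd\omega$. We integrate this from $\eta$ to $\tau$. The forms $R_\eta\omega$ are locally uniformly bounded. By Lemma \ref{lem:pi}(2) they are ordinary mollifications near any point outside $X_{n-1}$ once $\eta$ is small. So they converge to $\omega$ almost everywhere. Letting $\eta\to0$ gives (1).
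\end{proof}

\begin{thm}[Poincar\'e Lemma]\label{thm:poincare}
Let $\omega$ be a closed tame form of positive degree on an open set $U\subset\R^n$. Every point of $U$ has a neighbourhood on which $\omega=d\alpha$ for a form $\alpha$ with Lipschitz coefficients.
\end{thm}
\begin{proof}
Let $a\in U$. Let $\beta$ be a smooth function with small support which is $1$ near $a$. By Proposition \ref{prop:adapted} and Lemma \ref{lem:module}(1) the form $\beta\omega$ is adapted for some scale structure. Its differential $d\beta\wedge\omega$ is bounded and vanishes near $a$. For small $\tau$ we therefore have $\omega=dT(\beta\omega)+R(\beta\omega)$ on a ball around $a$. The form $T(\beta\omega)$ is Lipschitz. The form $R(\beta\omega)$ is smooth and closed on this ball, so it has a smooth primitive there.
\end{proof}

In degree $n$ this says that $\dv u=f$ has local Lipschitz solutions for every tame function $f$.

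\begin{cor}
An exact tame form on a closed smooth manifold has a Lipschitz primitive.
\end{cor}
\begin{proof}
Choose local Lipschitz primitives $\alpha_i$ of the form $\omega$ and a subordinate smooth partition of unity $(\beta_i)$. Then $\omega-d\sum_i\beta_i\alpha_i=-\sum_id\beta_i\wedge\alpha_i$ is exact and Lipschitz. By Hodge theory and the Schauder estimates it has a $C^1$-primitive.
\end{proof}

\section{Optimal Regularity}

We solve a linear fixed point equation twice. The first solution makes the connection H\"older, a gain which is known from \cite{RT3,RT4}. After that the quadratic terms in the curvature are adapted, and the second solution makes the connection Lipschitz. In the two lemmas below a scale structure is fixed.

\subsection{Vector bundles}

\begin{lemma}\label{lem:gauge}
Let $A$ be a matrix valued $1$-form on $\R^n$ such that $A$ and $dA$ are bounded. There is a Lipschitz matrix function $h$ with $\|h-1\|\leq1/2$ such that $hA-dh$ is H\"older. If $A$ is H\"older and $dA$ is adapted, then $hA-dh$ is Lipschitz.
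\end{lemma}
\begin{proof}
We equip the space of bounded Lipschitz matrix functions with the norm $N(h):=\|h\|+\tau\|dh\|$. By Proposition \ref{prop:T}(1),
\[ dT(hA)=hA-Td(hA)-R(hA),\qquad d(hA)=dh\wedge A+h\,dA.\]
Together with Proposition \ref{prop:T}(2) this gives $N(T(hA))\leq C\tau N(h)$, where $C$ depends on $A$ but not on $\tau$. For small $\tau$ the equation
\[ h=1+T(hA)\]
has therefore a solution with $N(h-1)\leq1/2$. For this solution
\[ hA-dh=Td(hA)+R(hA),\]
and the right hand side is H\"older.

Under the additional assumptions it follows that $dh$ is H\"older. Then $d(hA)$ is adapted by Lemma \ref{lem:module}(1), and we conclude by Proposition \ref{prop:T}(3).
\end{proof}

\begin{thm}\label{thm:gauge}
Let $A$ be a bounded connection with tame curvature. Near every point there is a Lipschitz gauge transformation which makes $A$ Lipschitz.
\end{thm}
\begin{proof}
Let $a$ be the point. We multiply $A$ by a smooth cut-off function which is $1$ near $a$ and apply the first part of Lemma \ref{lem:gauge}, for any scale structure. By \eqref{eq:gauge} we may then assume that $A$ is H\"older near $a$. The curvature $F$ is still tame, and so is $dA=F-A\wedge A$ by Remark \ref{rem:tame}. Choose a scale structure for $dA$ by Proposition \ref{prop:adapted}. If $\beta$ is a cut-off function with small support, then $\beta A$ is H\"older and $d(\beta A)=d\beta\wedge A+\beta\,dA$ is adapted. Now apply the second part of Lemma \ref{lem:gauge} to $\beta A$.
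\end{proof}

\begin{rem}
If $A$ is skew-symmetric, the gauge transformation can be chosen orthogonal. Let $h$ be as in the theorem and let $A'$ be the transformed connection. The matrix $m:=(hh^{t})^{-1}$ satisfies $dm=mA'+(A')^{t}m$, so it is $C^{1,1}$. Hence the orthogonal matrix $m^{1/2}h$ also makes the connection Lipschitz.
\end{rem}

\subsection{The tangent bundle}

Here the gauge transformation has to be a Jacobian matrix. So we have to integrate a symmetric tensor twice. We do this by a formula of Ces\`aro--Volterra type, which is the reason for introducing the commutators $T^j$.

\begin{lemma}\label{lem:coord}
Let $\Gamma$ be a torsion-free connection on $\R^n$ such that its connection form $A$ and $dA$ are bounded. There is a diffeomorphism $\Psi=\id+w$ of $\R^n$, with $w\in W^{2,\infty}$ and $\|Dw\|\leq1/2$, such that the functions
\begin{equation}\label{eq:hess}
 \partial_i\partial_j\Psi^a-\sum_k\Gamma^k_{ij}\,\partial_k\Psi^a
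\end{equation}
are H\"older. If $A$ is H\"older and $dA$ is adapted, then they are Lipschitz.
\end{lemma}
\begin{proof}
Let $S=(S_{ij})$ be a symmetric matrix of bounded functions. Put $\sigma_j:=\sum_iS_{ij}dx_i$ and assume that the forms $d\sigma_j$ are bounded. We define a function and a $1$-form by
\[ W(S):=\sum_jT^j\sigma_j,\qquad E=\sum_jE_j\,dx_j:=\sum_j\big(T^jd\sigma_j+R^j\sigma_j\big).\]
The symmetry of $S$ means that $\sum_jdx_j\wedge\sigma_j=0$. Hence $d\sum_jx_j\sigma_j=\sum_jx_j\,d\sigma_j$. We apply Proposition \ref{prop:T}(1) to the forms $\sigma_j$ and to $\sum_jx_j\sigma_j$ and obtain
\[ dW(S)=\sum_j(T\sigma_j)\,dx_j-E.\]
Thus $\partial_jW(S)=T\sigma_j-E_j$. A second application of Proposition \ref{prop:T}(1) gives
\begin{equation}\label{eq:second}
 d\,\partial_jW(S)-\sigma_j=-Td\sigma_j-R\sigma_j-dE_j.
\end{equation}
By Proposition \ref{prop:T} the right hand side is H\"older, and it is Lipschitz if all $d\sigma_j$ are adapted. For the norm $N(w):=\|w\|+\|\nabla w\|+\tau\|\nabla^2w\|$ on $W^{2,\infty}(\R^n)$ the same formulas give
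\begin{equation}\label{eq:West}
 N(W(S))\leq C\tau\sum_j\big(\|\sigma_j\|+\tau\|d\sigma_j\|\big).
\end{equation}

For a function $u$ with bounded first and second derivatives let $S[u]_{ij}:=\sum_k\Gamma^k_{ij}\partial_ku$. This matrix is symmetric, and
\begin{equation}\label{eq:dsigma}
 \sigma_j=\sum_k\partial_ku\,A^k_j,\qquad d\sigma_j=\sum_k\big(d\,\partial_ku\wedge A^k_j+\partial_ku\,dA^k_j\big).
\end{equation}
By \eqref{eq:West} we have $N(W(S[u]))\leq C\tau(\|\nabla u\|+\tau\|\nabla^2u\|)$, with $C$ independent of $\tau$. For small $\tau$ and $a=1,\dots,n$ the contraction principle yields a solution of
\[ w^a=W(S[x_a+w^a])\]
with $N(w^a)\leq C\tau$. So $\Psi^a:=x_a+w^a$ defines a diffeomorphism of the required form.

For $u=\Psi^a$ the coefficients of the left hand side of \eqref{eq:second} are the functions \eqref{eq:hess}. Hence these are H\"older. Assume now that $A$ is H\"older and $dA$ is adapted. Then $S[u]$ is H\"older, and therefore so is $\nabla^2u$. By \eqref{eq:dsigma} and Lemma \ref{lem:module}(1) the forms $d\sigma_j$ are adapted. So the functions \eqref{eq:hess} are Lipschitz.
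\end{proof}

\begin{thm}[Main Theorem]\label{thm:main}
Let $U\subset\R^n$ be open and $a\in U$.
\begin{itemize}
\item[(1)] Let $\Gamma$ be a bounded torsion-free connection on $U$ with tame curvature. There is a $C^{1,1}$-change of coordinates near $a$ after which $\Gamma$ is Lipschitz.
\item[(2)] Let $g$ be a locally Lipschitz non-degenerate metric on $U$, of any signature, with tame Riemann curvature. There is a $C^{1,1}$-change of coordinates near $a$ after which $g$ is $C^{1,1}$.
\end{itemize}
\end{thm}
\begin{proof}
(1) We multiply $\Gamma$ by a cut-off function which is $1$ near $a$ and apply the first part of Lemma \ref{lem:coord}. By \eqref{eq:christoffel} we may assume that $\Gamma$ is H\"older near $a$. By Remark \ref{rem:tame} the curvature is tame in the new coordinates, and so is $dA=F-A\wedge A$. Choose a scale structure for $dA$ by Proposition \ref{prop:adapted}. For a cut-off function $\beta$ with small support the connection $\beta\Gamma$ satisfies the assumptions of the second part of Lemma \ref{lem:coord}. Since $D\Psi$ and its inverse are Lipschitz, \eqref{eq:christoffel} shows that the resulting coordinates have the required property.

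(2) Apply (1) to the Levi-Civita connection. In the new coordinates $g$ is still Lipschitz, and so is $\partial_kg_{ij}=\sum_l(\Gamma^l_{ki}g_{lj}+\Gamma^l_{kj}g_{il})$.
\end{proof}

\begin{rem}
By \eqref{eq:christoffel} the transition map between two such coordinate systems is $C^{2,1}$. So a Lipschitz metric with tame curvature on a $C^{1,1}$-manifold determines a unique compatible $C^{2,1}$-structure in which it is $C^{1,1}$. This regularity is best possible, since the curvature of a $C^2$-metric is continuous.
\end{rem}

\subsection{Junction conditions}

Let $g$ be a definable locally Lipschitz non-degenerate metric on an open definable set $U$, with connection form $A$. There is a relatively closed definable set $Y\subset U$ of dimension less than $n$ outside which $g$ is $C^2$. There is also a relatively closed definable set $Y'\subset Y$ of dimension less than $n-1$ such that $Y\setminus Y'$ is a $C^1$-hypersurface to which $A$ extends continuously from either side. Indeed, the frontier of the graph of $A|_{U\setminus Y}$ has dimension less than $n$. So its fibre over a generic point of the hypersurface is finite. The set of limit values from one side is connected, and hence a single point.

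\begin{cor}\label{cor:junction}
The metric $g$ becomes $C^{1,1}$ near each point after a $C^{1,1}$-change of coordinates if and only if the following two conditions hold.
\begin{itemize}
\item[(a)] The classical curvature of $g|_{U\setminus Y}$ is bounded near each point of $U$.
\item[(b)] The two boundary values of $A$ agree on vectors tangent to $Y\setminus Y'$.
\end{itemize}
\end{cor}
\begin{proof}
Assume (a). We apply Stokes' theorem on both sides of the hypersurface. It shows that on $U\setminus Y'$ the distribution $dA$ is the sum of the classical differential, which is locally bounded, and of a surface term. The surface term vanishes if and only if (b) holds.

Assume (a) and (b). The set $Y'$ has $(n-1)$-dimensional Hausdorff measure zero. So for every compact subset of $Y'$ there are cut-off functions which are $1$ near this subset and arbitrarily small in $W^{1,1}$. Since $A$ is locally bounded, it follows that $dA$ equals the classical differential on all of $U$. Hence the curvature is locally bounded and definable, and Theorem \ref{thm:main} applies.

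Conversely, if the coordinates exist, then the distribution $dA$ is locally bounded. This gives first (a) and then (b).
\end{proof}

So no further condition arises along the set $Y'$, where the interfaces interact.

\section{Prescribed Jacobians}

In this section $\Mh$ is an arbitrary o-minimal expansion of the real field. We need the following theorem of Valette on \emph{regular systems of hypersurfaces}, see \cite{Va1} and, for o-minimal structures, \cite{Va2}. For a unit vector $\lambda$ and a function $\xi:\lambda^\perp\to\R$ we call $\{x'+t\lambda\mid x'\in\lambda^\perp,\ t\leq\xi(x')\}$ the \emph{subgraph of $\xi$ in direction $\lambda$}.

\begin{thm}\label{thm:valette}
Let $Y\subset\R^n$ be definable with empty interior. There are closed sets $E_1\subset\dots\subset E_m$, $m\geq2$, with $Y\subset\bigcup_l\partial E_l$ and unit vectors $\lambda_1,\dots,\lambda_{m-1}$ such that, for each $l<m$, both $E_l$ and $E_{l+1}$ are subgraphs of Lipschitz functions in direction $\lambda_l$.
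\end{thm}

We first solve the equation on the region between two graphs. The proof combines a cone operator of Bogovski\u\i{} type \cite{Bo} with the flow method of Moser \cite{Mo}. We write $x=(x',t)\in\R^{n-1}\times\R$.

\begin{lemma}\label{lem:strip}
Let $b:\R^{n-1}\to[0,\infty)$ be Lipschitz, or let $b\equiv\infty$. Set $S:=\{0<t<b(x')\}$ and $\delta:=\min(t,b(x')-t)$. Let $f$ be locally Lipschitz on $S$ with
\[ 0<c\leq f\leq C,\qquad|\nabla f|\leq C/\delta.\]
There is a bi-Lipschitz homeomorphism $\varphi$ of $\R^n$ which is the identity on $\{t\leq0\}$ and satisfies $\det D\varphi=f$ almost everywhere on $S$ and $\det D\varphi=1$ almost everywhere outside $S$.
\end{lemma}
\begin{proof}
Assume first that $b$ is finite. The regularized distance \cite[Chapter VI, Theorem 2]{St} from $(x',0)$ to $\{t\geq b\}$ provides a smooth function $k$ on $\{b>0\}$ with
\[ b/C\leq k\leq b/10,\qquad|\nabla k|\leq C,\qquad|\nabla^2k|\leq C/k.\]
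Let $\chi$ be smooth and non-increasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\smallskip\noindent\emph{Step 1: A vector field.}
Set $q:=(f-c)\chi(t/k)$ on $S$ and $q:=0$ elsewhere. Then $q\geq0$ is bounded. It is locally Lipschitz on $\{t>0\}$ with $|\nabla q|\leq C/t$. Let $\rho\geq0$ be a smooth function on $\R^{n-1}$ with integral $1$ and compact support, such that $4|w|\,\|\nabla k\|\leq1$ on the support. For $t>0$ put
\begin{align*}
 \xi(x)&:=\int\!\!\int_0^\infty q\big(x-s(w,1)\big)\,(w,1)\,\rho(w)\,ds\,dw=t\int_0^1J_\sigma(x)\,d\sigma,\\
 J_\sigma(x)&:=\int q\big(x'-\sigma tw,(1-\sigma)t\big)\,(w,1)\,\rho(w)\,dw.
\end{align*}
The derivative of $\int_0^\infty q(x-s(w,1))\,ds$ in direction $(w,1)$ is $q$. Hence $\dv\xi=q$.

The functions $J_\sigma$ are uniformly bounded, and we claim that $|\nabla J_\sigma|\leq C/t$. For $\sigma\leq1/2$ we differentiate $q$. For $\sigma\geq1/2$ we first substitute $z=x'-\sigma tw$. Then the derivatives fall on a smooth kernel of width comparable to $t$, except for the $t$-derivative of $q(z,(1-\sigma)t)$, which is at most $C/t$. This proves the claim. We conclude that $|\xi|\leq Ct$ and $|\nabla\xi|\leq C$.

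On $S$ let $u:=\chi(t/2k)\,\xi$. Then $\dv u=q-e$, where
\[ e:=-\chi'\Big(\frac t{2k}\Big)\,\frac1{2k}\Big(-\frac tk\nabla k,\,1\Big)\cdot\xi.\]
This function is supported in $\{2k\leq t\leq4k\}$. It is bounded and satisfies $|\nabla e|\leq C/k$. It is non-negative by the choice of $\rho$, since $\xi$ is a non-negative combination of the vectors $(w,1)$. Therefore
\[ f_1:=f-\dv u=f-q+e\]
satisfies the assumptions of the lemma with the same $c$. Moreover $f_1=c$ for $t\leq k$ and $f_1=f$ for $t\geq4k$.

\smallskip\noindent\emph{Step 2: The flow.}
For $0\leq s\leq1$ let $f_s:=f-s\dv u\geq c$ and $v_s:=u/f_s$. We have $|u|\leq C\delta$, $|\nabla u|\leq C$ and $|\nabla f_s|\leq C/\delta$. So $|\nabla v_s|\leq C$. Since $\delta$ is comparable to $\dist(\cdot,\partial S)$, the fields $v_s$, extended by zero, are uniformly Lipschitz on $\R^n$ by Remark \ref{rem:glue}. Their flow $\psi_s$ consists of bi-Lipschitz homeomorphisms which are the identity outside $S$.

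On $S$ we have $\partial_sf_s+\dv(f_sv_s)=0$. For $\phi\in C_c^\infty(S)$ the Lipschitz function $\phi_s:=\phi\circ\psi_s^{-1}$ satisfies $\partial_s\phi_s+v_s\cdot\nabla\phi_s=0$. So $\int\phi_sf_s$ does not depend on $s$. This means that
\[ (f_1\circ\psi_1)\det D\psi_1=f\quad\text{almost everywhere on }S.\]
Hence it suffices to prove the lemma for $f_1$.

\smallskip\noindent\emph{Step 3: Integration along the fibres.}
The involution $(x',t)\mapsto(x',b(x')-t)$ is bi-Lipschitz and preserves $S$, $\delta$ and Lebesgue measure. After conjugating with it we repeat Steps 1 and 2 at the upper boundary. This does not affect the region $t\leq k$. So we may assume that $f=c$ wherever $\delta\leq k$. Then $|\nabla f|\leq C/b$ on $S$. Extend $f$ by $1$ to $\R^n$ and set
\[ \varphi(x',t):=\Big(x',\int_0^tf(x',s)\,ds\Big).\]
The last component equals
\[ t+(c-1)\min\big(\max(t,0),b(x')\big)+\int_0^t\big((f-c)1_S\big)(x',s)\,ds.\]
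The third summand has bounded gradient on $\{b>0\}\times\R$ and is bounded by $Cb$. So it is Lipschitz by Remark \ref{rem:glue}. Thus the last component of $\varphi$ is Lipschitz, and its $t$-derivative is at least $\min(c,1)$. Hence $\varphi$ is a bi-Lipschitz homeomorphism with the required properties.

If $b\equiv\infty$ we take $q:=f-c$ on $S$ and $u:=\xi$ in Step 1. Then $f_1=c$, Step 2 is unchanged, and we finish with the map which is $(x',ct)$ on $S$.
\end{proof}

\begin{thm}\label{thm:jacobian}
Let $f=\Phi\circ G$, where $G:\R^n\to\R^N$ is bounded and definable and $\Phi:\R^N\to\R$ is Lipschitz. Assume that $\inf f>0$. Then there is a bi-Lipschitz homeomorphism $\varphi$ of $\R^n$ with $\det D\varphi=f$ almost everywhere. In particular this holds for every definable function which lies between two positive constants.
\end{thm}
\begin{proof}
Choose $Y$ by Lemma \ref{lem:gradient} and $E_1,\dots,E_m$ by Theorem \ref{thm:valette}. Consider the open sets
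\[ S_0:=\operatorname{int}E_1,\qquad S_l:=(\operatorname{int}E_{l+1})\setminus E_l\quad(1\leq l<m),\qquad S_m:=\R^n\setminus E_m.\]
They cover $\R^n$ up to a null set and do not meet $Y$. So $|\nabla f|\leq C/\dist(\cdot,\partial S_l)$ on $S_l$. After a rotation and a volume preserving bi-Lipschitz shear each $S_l$ has the form considered in Lemma \ref{lem:strip}. We obtain bi-Lipschitz homeomorphisms $\varphi_l$ with Jacobian $f$ on $S_l$ and $1$ elsewhere. For $l\geq1$ the map $\varphi_l$ is the identity on $E_l$, and $\varphi_0$ is the identity outside $S_0$. Set
\[ \varphi:=\varphi_0\circ\varphi_1\circ\dots\circ\varphi_m.\]
On $S_0$ we have $\varphi=\varphi_0$. Let $l\geq1$. The maps $\varphi_i$ with $i>l$ are the identity on $S_l$. The map $\varphi_l$ has Jacobian $f$ on $S_l$ and sends it into $\R^n\setminus E_l$. For $1\leq i<l$ the map $\varphi_i$ has Jacobian $1$ on $\R^n\setminus E_{i+1}$ and sends this set into $\R^n\setminus E_i$. Finally $\varphi_0$ is the identity on $\R^n\setminus E_1$. By the chain rule $\det D\varphi=f$ almost everywhere on $S_l$.
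\end{proof}

\begin{finrem}
\begin{itemize}
\item[(1)] Polynomial boundedness enters Sections 2--4 only through Theorem \ref{thm:strat}. We do not know whether Theorems \ref{thm:poincare} and \ref{thm:main} hold in every o-minimal structure.
\item[(2)] The primitives, coordinates and homeomorphisms constructed here are obtained by integration. We do not claim that they are definable.
\item[(3)] Tameness allows only locally finitely many interfaces. Solutions with accumulating shocks, as may arise from the Glimm scheme, are not covered by Theorem \ref{thm:main}.
\end{itemize}
\end{finrem}

\end{document}
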